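\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\journal{\quad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newproof{pf}{Proof}
\newdefinition{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{frontmatter}
\title{On the magnetic inhibition of the Rayleigh--Taylor instability for disturbances of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how strong a magnetic field must be to hold a heavy, incompressible, non-resistive fluid above a light one in an infinite slab, when the size of the disturbance is not restricted. For a field that crosses the slab we find the exact threshold $M_*$ in closed form. Above $M_*$, every solution, viscous or ideal, is bounded in the energy norm by its initial data, and every viscous solution that stays uniformly regular returns to rest. Below $M_*$, there are data of arbitrarily small energy norm that never return. The number $M_*$ equals the linear critical number if and only if neither layer is more than twice as deep as the other. For horizontal fields we find the exact threshold for a uniform field in two dimensions. In three dimensions we show that magnetic shear inhibits disturbances of every size, and we locate the threshold within a factor $\sqrt{5/2}$. Finally, we prove that under horizontal fields a viscous solution of negative energy either breaks down or grows without bound. This occurs for linearly stable states, and for arbitrarily small smooth data when the field is uniform in three dimensions.
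\end{abstract}
\end{frontmatter}

\section{Introduction}

A layer of heavy fluid resting on a lighter one can lower its potential energy by sinking, and a slight ripple on the interface is enough to start the exchange. This is the Rayleigh--Taylor (R-T) instability \cite{Ra,Ta}. If the fluids are perfect conductors, a magnetic field is carried with them, and it must be bent and compressed before they can change places. A strong field can therefore inhibit the instability \cite{KS,Ch}.

The mathematical theory of this inhibition deals with small disturbances. Its central quantity is a critical magnetic number, computed from the linearized equations. In this paper we determine the field strength that is needed against \emph{all} disturbances. In general it is a larger number. We also describe what happens to solutions on each side of it. We begin by formulating the problem.

\subsection{Formulation in Eulerian coordinates}

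Let $\Omega=\R^n\times(-m,l)$, and let $L=m+l$ be the total depth. Our main interest is in $n=2$, and $n=1$ describes planar flows. In both cases the vertical coordinate carries the index $3$. A prime on a point, a vector or $\nabla$ denotes its horizontal part.

The two fluids have densities $\varrho_+>\varrho_->0$ and viscosities $\mu_\pm\geq0$, and we write $[\varrho]=\varrho_+-\varrho_-$. There is no resistivity and no surface tension. The velocity $u$, magnetic field $h$, total pressure $P$ and the piecewise constant functions $\varrho$, $\mu$ satisfy
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\partial_t(\varrho u)+\Div\big(\varrho u\otimes u-h\otimes h-\mu(\nabla u+\nabla u^T)\big)+\nabla P=-g\varrho e_3,\\[1mm]
\partial_th+\Div(h\otimes u-u\otimes h)=0,\qquad \Div u=\Div h=0,\\[1mm]
(\partial_t+u\cdot\nabla)(\varrho,\mu)=0,\qquad u|_{\partial\Omega}=0.
\end{array}\right.
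\end{equation}
These equations hold in the sense of distributions in $\Omega$, so they include the balance of stress at the interface.

In the rest state $u=0$, $h=\bar B$ and $\varrho=\bar\varrho(y_3)$, where $\bar\varrho(s)=\varrho_\pm$ for $\pm s>0$. We consider two kinds of field.
\begin{enumerate}
\item[(T)] Transversal: $n=2$, and $\bar B$ is a constant vector with $\bar B_3\neq0$.
\item[(H)] Horizontal: $n=1$ or $2$, and $\bar B$ equals a constant horizontal vector $\bar B_\pm$ in $\Omega_\pm=\Omega\cap\{\pm y_3>0\}$.
\end{enumerate}

\subsection{Formulation in Lagrangian coordinates}

As in \cite{JJW,W19}, the disturbed state is obtained from the rest state by an incompressible deformation. Let $\M$ be the set of bi-Lipschitz homeomorphisms $\eta$ of $\bar\Omega$ such that
\[
\det\nabla\eta=1,\qquad \zeta:=\eta-\mathrm{Id}\in H_0^1(\Omega).
\]
No smallness is assumed, and the interface $\eta(\{x_3=0\})$ need not be a graph. We write
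\[
X=\eta^{-1},\qquad \xi=\mathrm{Id}-X=\zeta\circ X,\qquad D=\bar B\cdot\nabla .
\]
If $\partial_t\eta=u\circ\eta$, the transport and induction equations are solved by
\begin{equation}\label{frozen}
\varrho=\bar\varrho(X_3),\qquad \mu=\mu_\pm\ \text{ where }\pm X_3>0,\qquad h=(D\eta)\circ X .
\end{equation}
Thus $D\zeta$ is the change of the magnetic field at a fluid particle.

\subsection{Reformulation}

Define
\[
G(s,z)=\begin{cases}-g[\varrho]\,|z|,& sz<0,\\ 0,& sz\geq0,\end{cases}
\qquad\text{so that}\quad \partial_zG(s,z)=g\big(\bar\varrho(s)-\bar\varrho(z)\big).
\]
The potential energy relative to the rest state is
\begin{equation}\label{energy}
E(\eta)=\frac12\int_\Omega|D\zeta|^2\dd x+E_g(\eta),\qquad E_g(\eta)=\int_\Omega G(x_3,\eta_3)\dd x\leq0 .
\end{equation}
It is finite, since $G(x_3,\eta_3)\neq0$ only if $|x_3|+|\eta_3|=|\zeta_3|$, which gives $|E_g|\leq C\int\sup_{x_3}\zeta_3^2\dd x'$. Its variation along a field $w\in H_0^1(\Omega)$ is
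\begin{equation}\label{force}
\F(\eta)[w]=\int_\Omega\Big(D\zeta\cdot D(w\circ\eta)+\partial_zG(x_3,\eta_3)\,w_3\circ\eta\Big)\dd x .
\end{equation}

Let $\V=\{w\in H_0^1(\Omega)\,|\,\Div w=0\}$. We subtract the hydrostatic pressure from $P$ and use $\Div(\bar B\otimes\bar B)=0$. The momentum equation then says that, for all $w\in\V$,
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\varrho u\cdot w\dd y+\int_\Omega\big(\mu(\nabla u+\nabla u^T)-\varrho u\otimes u\big):\nabla w\dd y+\F(\eta)[w]=0 .
\end{equation}
For strong solutions the total energy $\E=\frac12\int_\Omega\varrho|u|^2\dd y+E(\eta)$ satisfies, with equality,
\begin{equation}\label{ineq}
\E(t)+\frac12\int_s^t\!\!\int_\Omega\mu|\nabla u+\nabla u^T|^2\dd y\dd\tau\leq\E(s),\qquad 0\leq s\leq t .
\end{equation}

\subsection{Linearization around the steady state}

The linearized problem has no growing mode when the quadratic form
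\[
\int_\Omega|D\zeta|^2\dd x-g[\varrho]\int_{\R^n}\zeta_3^2(x',0)\dd x'
\]
is nonnegative on $\V$. In case (T) this holds exactly when
\[
|\bar B_3|\geq M_c:=\sqrt{g[\varrho]\,ml/(m+l)},
\]
see \cite{W19}. In case (H) it holds when
\begin{equation}\label{linH}
\frac{(\bar B_+\cdot\omega)^2}{l}+\frac{(\bar B_-\cdot\omega)^2}{m}\geq g[\varrho]\quad\text{for all unit vectors }\omega\in\R^n,
\end{equation}
as one sees from the horizontal Fourier transform and $\partial_3\zeta_3=-\mathrm{div}'\zeta'$.

We now recall the earlier work. For $m=l=1$, Wang \cite{W12} introduced the critical number of the linearized viscous problem. Jiang, Jiang and Wang \cite{JJW} evaluated it as $\sqrt{g[\varrho]/2}$. They also showed that under a uniform horizontal field in three dimensions, solutions cannot be bounded for all time by a multiple of their initial data. Wang \cite{W19} then proved nonlinear stability for $|\bar B_3|>M_c$ and data that are small in a high Sobolev norm, and nonlinear instability for $|\bar B_3|<M_c$. Results for continuous density profiles are in \cite{JJ18,JJZ}. Jiang and Jiang \cite{JJ19} interpreted such criteria through the minimality of the potential energy near the rest state. The large solutions of \cite{JJ21,JJ23,Zh} concern a homogeneous fluid, and require a field that is strong compared with the data.

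On the physical side, Cowley, Cowley, Henneberg and Wilson \cite{CCHW} studied a compressible atmosphere with a line-tied horizontal field. They found by asymptotic analysis that a thin flux tube can be linearly stable and yet release energy when it is moved a finite distance, sometimes expelling its field. See also \cite{HWC} for metastability under interchanges. The thin sheets in Section \ref{sec:neg} are a rigorous version of their picture. To our knowledge, no threshold valid for all disturbances of the two-fluid problem has been established before.

Section \ref{sec:main} contains the statements. We bound the potential energy from below in Section \ref{sec:low}, and construct states of negative energy in Section \ref{sec:neg}. Section \ref{sec:dyn} treats equilibria and the long-time behavior of bounded solutions. The theorems are deduced in Section \ref{sec:proof}.

\section{Main results}\label{sec:main}

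We first fix the notation. The $L^2(\Omega)$-norm is $\|\cdot\|$, and $\bar{\mathrm H}^k$ consists of the functions that belong to $H^k(\Omega_+)$ and to $H^k(\Omega_-)$. We put $f^\pm=\max\{\pm f,0\}$. Regularity is measured by
\[
\|\zeta\|_*=\|\nabla\zeta\|_{L^\infty}+\|\zeta\|_{H^1}+\|\nabla'\zeta\|_{H^1}+\|D\zeta\|_{\bar{\mathrm H}^1}.
\]
On $H_0^1(\Omega)$ this norm is weaker than the $\bar{\mathrm H}^3$-norm used in \cite{JJW}. In case (H) it contains no second vertical derivative.

\begin{definition}
A \emph{solution} on $[0,T)$ is a pair $(\eta,u)$ with the following properties:
\begin{enumerate}[\quad(1)]
\item $u\in L^\infty_{\rm loc}([0,T);L^2(\Omega))\cap L^2_{\rm loc}([0,T);\V)$;
\item $\eta(t)\in\M$, with locally bounded Lipschitz constant, and $\partial_t\eta=u\circ\eta$;
\item with $\varrho$, $\mu$ given by (\ref{frozen}), the identity (\ref{weak}) holds in $\mathcal D'(0,T)$, and (\ref{ineq}) holds.
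\end{enumerate}
It is a \emph{bounded global solution} if $T=\infty$ and $\sup_t\|\zeta(t)\|_*<\infty$. An \emph{equilibrium} is a map $\eta\in\M$ with $\|\zeta\|_*<\infty$ such that $\F(\eta)$ vanishes on $\V$.
\end{definition}

For $m\geq l$ we define the new critical number by
\begin{equation}\label{Mstar}
M_*^2=g[\varrho]\Lambda,\qquad
\Lambda=\begin{cases}\dfrac{ml}{m+l},& l\leq m\leq2l,\\[3mm]
\dfrac{m+4l}{9},& 2l<m\leq4l,\\[3mm]
\dfrac{2l}{p_*^2},& m>4l,\end{cases}
\end{equation}
where
\[
p_*=1+\frac{2l+\sqrt{4l^2+3ml}}{3m}.
\]
For $m<l$ we exchange $m$ and $l$. We shall see that $M_*>M_c$ exactly when one depth exceeds twice the other. The ratio $M_*/M_c$ tends to $\sqrt2$ as $m/l\to\infty$.

\begin{thm}\label{thm:T}
Assume {\rm(T)}.
\begin{enumerate}[\quad(1)]
\item Every $\eta\in\M$ satisfies
\begin{equation}\label{coerT}
E(\eta)\geq\frac12\|D\zeta'\|^2+\frac12\Big(1-\frac{M_*^2}{\bar B_3^2}\Big)\|D\zeta_3\|^2 .
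\end{equation}
If $|\bar B_3|>M_*$, then for all $\mu_\pm\geq0$ every solution, whatever its size, satisfies
\begin{equation}\label{stab}
\|\sqrt\varrho\,u(t)\|^2+c_*\|D\zeta(t)\|^2\leq\|\sqrt\varrho\,u(0)\|^2+\|D\zeta(0)\|^2
\end{equation}
for as long as it exists, with $c_*=1-M_*^2/\bar B_3^2$.
\item If $|\bar B_3|\geq M_*$, the rest state is the only equilibrium. If also $\mu_\pm>0$, every bounded global solution satisfies
\[
\|u(t)\|+\|\zeta(t)\|_{H^1}\to0\quad\text{as }t\to\infty .
\]
\item If $|\bar B_3|<M_*$, there are $\eta\in\M$ with $\zeta\in C_0^\infty(\Omega)$, $E(\eta)<0$, and $\|\zeta\|+\|D\zeta\|$ arbitrarily small. No solution with $\E(0)<0$ returns to rest: for all $t$,
\[
\|h(t)-\bar B\|^2\geq 2\bar B_3^2M_*^{-2}|\E(0)| .
\]
If $M_c<|\bar B_3|<M_*$, then also $\|\zeta_3(t)\|_{L^\infty}\geq c_0$ for all $t$, where $c_0>0$ does not depend on the data.
\end{enumerate}
\end{thm}

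The idea is to treat each field line as a string. The energy (\ref{energy}) is a sum over the strings, and incompressibility does not stop a thin sheet of them from moving on its own. The threshold is therefore that of a nonconvex one-dimensional problem, which we solve exactly. In the third regime of (\ref{Mstar}), the optimal string carries light fluid all the way to the upper wall. Part (3) does not contradict \cite{W19}, because thin sheets are large in high Sobolev norms.

For horizontal fields the relevant strength is
\[
\sigma=\min_{\omega\in\R^n,\ |\omega|=1}\big(|\bar B_+\cdot\omega|+|\bar B_-\cdot\omega|\big).
\]
If $n=1$, then $\sigma=|\bar B_+|+|\bar B_-|$. If $n=2$ and the fields are not both zero, then $\sigma=|\bar B_+\times\bar B_-|/\max|\bar B_\pm|$. Indeed, the function being minimized is concave between the zeros of its two terms. So in three dimensions $\sigma$ measures the magnetic shear, and it vanishes for a uniform field.

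\begin{thm}\label{thm:H}
Assume {\rm(H)}.
\begin{enumerate}[\quad(1)]
\item Let $\sigma>0$. Take $\kappa_0=5/2$ if $n=2$, and $\kappa_0=1$ if $n=1$ and $\bar B_+=\bar B_-$. In these two cases every $\eta\in\M$ satisfies
\begin{equation}\label{coerH}
E(\eta)\geq\frac12\|D\zeta_3\|^2+\frac12\Big(1-\frac{\kappa_0\,g[\varrho]L}{\sigma^2}\Big)\|D\zeta'\|^2 .
\end{equation}
If $\sigma^2>\kappa_0g[\varrho]L$, every solution satisfies (\ref{stab}) with $c_*=1-\kappa_0g[\varrho]L/\sigma^2$.
\item If $\sigma^2<g[\varrho]L$, there are $\eta\in\M$ with $\zeta\in C_0^\infty(\Omega)$ and $E(\eta)<0$. If $\sigma=0$, they can be taken arbitrarily small in any $H^k(\Omega)$.
\end{enumerate}
\end{thm}

The bound for $n=2$ is topological. Where the heavy fluid lies below the light one, its field lines pass underneath those of the light fluid. The algebraic number of such crossings must stay zero, and compensating for them costs magnetic energy.

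\begin{thm}\label{thm:G}
Assume {\rm(H)} and $\mu_\pm>0$. There is no bounded global solution with $\E(0)<0$. In other words, a solution of negative energy either cannot be continued for all time, or satisfies $\sup_{t\geq0}\|\zeta(t)\|_*=\infty$.
\end{thm}

Theorem \ref{thm:G} and Theorem \ref{thm:T}\,(2) share one proof. We show that the limiting energy of a bounded global solution is a limit of sums of energies of equilibria. A horizontal dilation then shows that equilibria have energy $\leq0$ in case (T), and $\geq0$ in case (H).

\begin{rem}
Consider the slab $m=l=1$ of \cite{JJW}. The number $\sqrt{g[\varrho]/2}$ found there is the exact threshold for disturbances of every size, both for a transversal field and for a uniform horizontal field in the plane. For a uniform horizontal field in three dimensions, Theorems \ref{thm:H} and \ref{thm:G} give arbitrarily small smooth data for which no time-uniform bound of any kind can hold. Without surface tension, this strengthens the nonlinear instability theorem of \cite{JJW}.
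\end{rem}

\begin{rem}
Theorem \ref{thm:G} also applies to linearly stable states. For a uniform planar field of strength $B$, both (\ref{linH}) and $\sigma^2<g[\varrho]L$ hold when
\[
\frac{ml}{m+l}<\frac{B^2}{g[\varrho]}<\frac{m+l}{4}.
\]
This range is nonempty whenever $m\neq l$. The same two expressions give the long-wave speed and the bore speed of two-layer internal waves in the Boussinesq limit, cf.\ \cite{AT}. In three dimensions, with $m=l=1$, $\bar B_+=Be_1$ and $\bar B_-=Be_2$, the corresponding range is $1<B^2/g[\varrho]<2$.
\end{rem}

\begin{rem}
We do not prove that large data have global regular solutions. The estimate (\ref{stab}) holds throughout the lifespan of a solution, while the convergence in Theorem \ref{thm:T}\,(2) assumes a uniform bound. In Theorem \ref{thm:T}\,(3) we do not decide whether the solution grows or approaches other equilibria. The exact constant for sheared fields, which lies between $1$ and $5/2$, remains open.
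\end{rem}

Several classical devices enter the proofs. Subtracting the hydrostatic pressure in (\ref{energy}) is Arnold's energy--Casimir method, and bounding magnetic energy by helicity goes back to Woltjer and Arnold; see \cite{AK}. The dilation argument is that of Derrick and Pohozaev \cite{De}. The splitting into equilibria follows the concentration--compactness principle \cite{Li}. Monotonicity of the potential energy was used to prove growth in a different model by Kiselev and Yao \cite{KY}.

\section{Lower bounds for the potential energy}\label{sec:low}

\subsection{A variational problem for one field line}

Let $\mathcal Z$ be the set of $Z\in H^1(-m,l)$ with $Z(-m)=-m$, $Z(l)=l$ and $-m\leq Z\leq l$. For $\gamma>0$ put
\[
J_\gamma(Z)=\frac12\int_{-m}^l(Z'-1)^2\dd s-\gamma\int_{\{sZ<0\}}|Z|\dd s .
\]
On functions of one variable, a prime denotes the derivative.

\begin{pro}\label{pro:line}
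Let $\Lambda$ be given by (\ref{Mstar}).
\begin{enumerate}[\quad(1)]
\item If $\gamma\leq1/\Lambda$, then $J_\gamma\geq0$ on $\mathcal Z$.
\item If $\gamma>1/\Lambda$, there is a smooth $Z\in\mathcal Z$ with $Z'>0$, $Z(s)=s$ near the endpoints, and $J_\gamma(Z)<0$.
\item If $\gamma<1/m+1/l$, there is $c_0>0$ such that $J_\gamma(Z)\geq0$ whenever $\max|Z-s|\leq c_0$.
\end{enumerate}
\end{pro}

\begin{pf}
We have
\begin{equation}\label{split}
J_\gamma(Z)=J_\gamma(\max\{Z,s\})+J_\gamma(\min\{Z,s\}).
\end{equation}
The reflection $Z(s)\mapsto-Z(-s)$ exchanges $m$ with $l$, and paths below $s$ with paths above $s$. So in steps (i) and (ii) we assume $Z\geq s$, and impose no order on $m$ and $l$.

(i) Let $-\tau$ be the first zero of $Z$. Then $0\leq\tau<m$ and $\tau\leq\max(Z-s)$. Since $\int(Z'-1)^2=\int Z'^2-L$, replacing $Z$ by $Z^+$ on $(-\tau,l)$ does not increase $J_\gamma$. After this replacement, the Cauchy--Schwarz inequality on $(-m,-\tau)$ gives
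\[
2J_\gamma(Z)\geq\frac{m^2}{m-\tau}-L+Q(Z),\qquad Q(Z)=\int_{-\tau}^lZ'^2\dd s-2\gamma\int_{-\tau}^0Z\dd s .
\]
The functional $Q$ is convex. If only $Z(-\tau)=0$ and $Z(l)=l$ are prescribed, its minimizer solves $-Z''=\gamma\mathbf 1_{\{s<0\}}$. For this minimizer,
\[
Z'=q+\gamma s^-,\qquad q=\frac{l-\gamma\tau^2/2}{l+\tau},\qquad Q=q^2(l+\tau)-\frac{\gamma^2\tau^3}3 .
\]
It follows that
\begin{equation}\label{Phi}
2J_\gamma(Z)\geq\frac{\tau^2}{l+\tau}\Phi(\tau),\qquad \Phi(\tau):=\frac{L}{m-\tau}-\gamma l-\frac{\gamma^2\tau(4l+\tau)}{12}.
\end{equation}

Put $p=\sqrt{2\gamma l}$ and $\tau_1=2l/p$. For $\tau\geq\tau_1$ we also use the constraint $Z\leq l$. The constrained minimizer is given by $Z'=\gamma(\tau_1-\tau-s)^+$. Indeed, this function solves the above equation where $Z<l$, and satisfies $-Z''\leq\gamma\mathbf 1_{\{s<0\}}$ where $Z=l$. It has $Q=\frac43pl-p^2\tau$. Hence, for $\tau\geq\tau_1$,
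\begin{equation}\label{wall}
2J_\gamma(Z)\geq\frac{(m-p(m-\tau))^2}{m-\tau}-m(p-1)^2+\frac l3(4p-3).
\end{equation}

Let $Z_\tau\in\mathcal Z$ be linear on $[-m,-\tau]$, and equal to the constrained minimizer on $[-\tau,l]$. It is nondecreasing. It gives equality in (\ref{Phi}) if $\tau\leq\tau_1$, and in (\ref{wall}) if $\tau\geq\tau_1$.

(ii) We define a number $\Gamma(m,l)$, and show that $J_\gamma(Z)\geq0$ for $\gamma=\Gamma(m,l)$.

\emph{Case $m\leq2l$, with $\Gamma=1/m+1/l$.} Here
\[
\Phi(\tau)=\frac{L\tau}{m(m-\tau)}\Big(1-\frac{L(4l+\tau)(m-\tau)}{12ml^2}\Big)\geq0,
\]
because $(4l+\tau)(m-\tau)\leq4ml$ and $L\leq3l$.

\emph{Case $2l<m\leq4l$, with $\Gamma=9/(m+4l)$.} Expanding both sides, one checks that
\[
\Phi(\tau)=\frac{(3\tau-2m+4l)^2\,(m+4l+3\tau)}{4(m+4l)^2(m-\tau)}\geq0 .
\]
This vanishes at $\tau_*=\frac23(m-2l)>0$. The inequality $\tau_*\leq\tau_1$ is equivalent to $(2m-l)(m-4l)\leq0$, which holds.

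\emph{Case $m>4l$, with $\Gamma=p_*^2/(2l)$.} Now $p=p_*$ is the root of
\[
3m(p-1)^2=l(4p-3)
\]
that lies in $(1,3/2)$. In particular $m(p-1)>2l$. The right side of (\ref{wall}) reduces to its first term, which is nonnegative and vanishes at $\tau_*=m(p-1)/p>\tau_1$. The bounds (\ref{Phi}) and (\ref{wall}) agree at $\tau_1$, so $\Phi(\tau_1)\geq0$.

It remains to treat $\tau<\tau_1$. The derivative
\[
\Phi'(\tau)=\frac{m+l}{(m-\tau)^2}-\frac{\gamma^2(2l+\tau)}6
\]
is convex in $\tau$, and decreasing in $m$ when $\gamma$ is held fixed. Replacing $m$ by the smaller number $2l/(p-1)$, which exceeds $\tau_1$, we get
\[
l\Phi'(0)\leq\frac{p^2-1}4-\frac{p^4}{12}<0,\qquad l\Phi'(\tau_1)\leq\frac{p^2(p+1)(2p-3)}{12}<0 .
\]
So $\Phi$ is strictly decreasing on $[0,\tau_1]$, and hence positive on $[0,\tau_1)$.

In the last two cases $\Phi(0)>0$, which means that $\Gamma(m,l)<1/m+1/l$.

(iii) By reflection we may now assume $m\geq l$. Then $\Gamma(m,l)=1/\Lambda$, and $\Gamma(l,m)=1/m+1/l\geq1/\Lambda$. Since $J_\gamma$ is nonincreasing in $\gamma$, assertion (1) follows from (\ref{split}).

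If $\gamma<1/m+1/l$, then $\Phi(0)>0$ for both orders of $m$ and $l$. Thus (\ref{split}) and (\ref{Phi}) give (3).

Let $\gamma>1/\Lambda$. If $m\leq2l$, then $\Phi(0)<0$, so $J_\gamma(Z_\tau)<0$ for small $\tau>0$. If $m>2l$, the path $Z_{\tau_*}$ built for $\gamma=1/\Lambda$ has $J_{1/\Lambda}=0$ and a nonzero gravity term, so $J_\gamma(Z_{\tau_*})<0$. Finally, we approximate the derivative of this path in $L^2$ by positive smooth functions that have integral $L$ and equal $1$ near the endpoints. This proves (2). \hfill$\Box$
\end{pf}

\subsection{Horizontal fields}

In Eulerian coordinates we have $E_g=-g[\varrho]\mathcal P$, where
\[
\mathcal P=\int_{\{y_3X_3<0\}}|y_3|\dd y<\infty .
\]

\begin{pro}\label{pro:plane}
If $n=1$ and $\bar B=Be_1\neq0$, then $\mathcal P\leq L\|D\zeta_1\|^2/(8B^2)$ for all $\eta\in\M$.
\end{pro}

\begin{pf}
Fix $y_1$. Where $y_3X_3<0$, the number $\xi_3=y_3-X_3$ has the sign of $y_3$, and $|y_3|<|\xi_3|$. Every $\phi\in H_0^1(-m,l)$ satisfies $\max\phi^2\leq\frac L4\int\phi'^2$. Therefore
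\[
\int_{\{y_3X_3<0\}}|y_3|\dd y_3\leq\frac12(\max\xi_3^+)^2+\frac12(\max\xi_3^-)^2\leq\frac L8\int_{-m}^l|\partial_3\xi_3|^2\dd y_3 .
\]
Since $\det\nabla\eta=1$, we have $(D\zeta_1)\circ X=-B\,\partial_3\xi_3$. We conclude by integrating in $y_1$. \hfill$\Box$
\end{pf}

\begin{pro}\label{pro:shear}
Assume {\rm(H)}, $n=2$ and $\sigma>0$. Then $\mathcal P\leq5L\|D\zeta'\|^2/(4\sigma^2)$ for all $\eta\in\M$.
\end{pro}

\begin{pf}
For $\alpha,\beta\in\R^2$ write $\alpha\wedge\beta=\alpha_1\beta_2-\alpha_2\beta_1$. Let $\chi_\pm$ be the indicator of $\{\pm X_3>0\}$, and let $b=(D\zeta')\circ X$. Then $h'=\bar B_\pm+b$ in the two fluids.

(i) Fix $y'$, and let $S_\pm=\{z\,|\,\pm X_3(y',z)>0\}$. Define $\varsigma$ by $|S_-|=m+\varsigma$, so that $|S_+|=l-\varsigma$ for a.e.\ $y'$. Put
\[
I=\{(z,\tilde z)\in S_+\times S_-\,|\,z<\tilde z\},\qquad F_\pm=\int_{S_\pm}b\dd z .
\]
Thus $I$ is the set of pairs in which heavy fluid lies below light fluid. Since $\int_{S_-}(z+m)\dd z=\frac12|S_-|^2+|I|$, we have
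\begin{equation}\label{column}
\mathcal P=\int_{\R^2}\Big(\int_{S_-}z\dd z-\int_{-m}^0z\dd z\Big)\dd y'=\int_{\R^2}\Big(\frac{\varsigma^2}2+|I|\Big)\dd y'.
\end{equation}

(ii) Because $D$ is horizontal, every Lipschitz function $\varphi$ with bounded support satisfies
\begin{equation}\label{tangent}
\int_\Omega\chi_\pm h\cdot\nabla\varphi\dd y=\int_{\Omega_\pm}D(\varphi\circ\eta)\dd x=0 .
\end{equation}
Taking $\varphi=\varphi(y')$ shows that $F_+-\varsigma\bar B_+$ and $F_-+\varsigma\bar B_-$ are divergence-free fields in $L^2(\R^2)$. By Plancherel's theorem,
\begin{equation}\label{null1}
\int_{\R^2}(F_+-\varsigma\bar B_+)\wedge(F_-+\varsigma\bar B_-)\dd y'=0 .
\end{equation}

(iii) We next show that the mutual helicity vanishes:
\begin{equation}\label{null2}
\int_{\R^2}\iint_Ih'(y',z)\wedge h'(y',\tilde z)\dd z\dd\tilde z\dd y'=0 .
\end{equation}
Let $\lambda=\min\{X_3,0\}$ and $\nu=\bar B_-\wedge X'$. The cofactor formula for $\nabla\eta=(\nabla X)^{-1}$ gives $\chi_-h=\nabla\nu\times\nabla\lambda$. Put $\varphi=\int_{y_3}^l\lambda\,\partial_3\nu\dd z$. Since $\lambda=0$ on the upper wall, an integration by parts gives
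\[
\nabla\varphi+\lambda\nabla\nu=\int_{y_3}^l\chi_-(h_2,-h_1,0)\dd z .
\]
This is justified by mollifying $\nu$, and it shows that $\varphi$ is Lipschitz.

In the heavy fluid $\lambda=0$, so there $|\varphi|+|\nabla\varphi|\leq C\int_{y_3}^l\chi_-\dd z$. By (\ref{column}), this is integrable over the heavy fluid. After a cutoff we may therefore use $\varphi$ in (\ref{tangent}) with $\chi_+$. The result is (\ref{null2}).

(iv) For $z\in S_\pm$, let $N(z)$ be the measure of the set of points that are paired with $z$ in $I$, and let $K=\pm\varsigma/2-N$ on $S_\pm$. We expand (\ref{null1}) and (\ref{null2}), and use (\ref{column}), to get
\[
\begin{aligned}
(\bar B_+\wedge\bar B_-)\mathcal P=\int_{\R^2}\Big\{&\int_{S_+}K\,b\wedge\bar B_-\dd z+\int_{S_-}K\,\bar B_+\wedge b\dd z\\
&+\iint_{S_+\times S_-}\Big(\frac12-\mathbf 1_I\Big)b(z)\wedge b(\tilde z)\dd z\dd\tilde z\Big\}\dd y'.
\end{aligned}
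\]
The double integral is at most $\frac18(\int|b|\dd z)^2\leq\frac L8\int|b|^2\dd z$ in absolute value. Moreover, $\int_{S_\pm}N\dd z=|I|$, and $N\leq|S_\mp|$ on $S_\pm$. Hence
\[
\int_{-m}^lK^2\dd z=\frac{L\varsigma^2}4+\int_{-m}^lN^2\dd z\leq L\Big(\frac{\varsigma^2}2+|I|\Big).
\]
Let $B_0=\max|\bar B_\pm|$. Then $|\bar B_+\wedge\bar B_-|=\sigma B_0$ and $\sigma\leq B_0$. Multiplying by $\sigma/B_0$, we obtain
\[
\sigma^2\mathcal P\leq\sigma\sqrt{L\mathcal P}\,\|b\|+\frac L8\|b\|^2\leq\frac12\sigma^2\mathcal P+\frac{5L}8\|b\|^2 .
\]
Since $\|b\|=\|D\zeta'\|$, this is the assertion. \hfill$\Box$
\end{pf}

\section{Construction of states with negative energy}\label{sec:neg}

Let $f\in C_0^\infty(-m,l)$ satisfy $f'>-1$. Choose $\delta_0>0$ so that $1+af'>0$ for all $a\in[-\delta_0,1]$. Let $A\in C_0^\infty(\R^n)$ be such that $a:=\partial_1A$ takes its values in this interval. We define $\Psi:x\mapsto y$ by
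\begin{equation}\label{gen}
x_1=y_1+A(y')f'(x_3),\qquad x_2=y_2,\qquad y_3=x_3+a(y')f(x_3).
\end{equation}
Both $x$ and $y$ depend diffeomorphically on $(y',x_3)$, with the same Jacobian $1+af'$. So $\Psi$ and $\Psi^{-1}$ are smooth elements of $\M$ that equal the identity outside a compact subset of $\Omega$. Scaling $A$ to zero connects them to the identity.

The next lemma shows that the constraint $\int a\dd y_1=0$ costs no energy.

\begin{lem}\label{lem:prof}
Let $j$ be continuous on $[-\delta_0,1]$, with $|j(a)|\leq Ca^2$ and $j(1)<0$. Then there is $A_0\in C_0^\infty(\R^n)$ such that $a_0=\partial_1A_0\in[-\delta_0,1]$ and $\int j(a_0)\dd y'<0$.
\end{lem}

\begin{pf}
Take $\alpha\in C_0^\infty((0,1)^n)$ with $0\leq\alpha\leq1$ and $\int j(\alpha)\dd y'<0$. For $0<\delta<\delta_0$ put
\[
a_0(y')=\alpha(y_1,y_2)-\delta\,\alpha(-\delta y_1,y_2).
\]
Then $\int a_0\dd y_1=0$, so $a_0=\partial_1A_0$ with $A_0\in C_0^\infty(\R^n)$. The two terms have disjoint supports, and so $\int j(a_0)\leq\int j(\alpha)+C\delta$. It suffices to take $\delta$ small. \hfill$\Box$
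\end{pf}

We shall use the rescaled functions
\begin{equation}\label{scale}
A(y')=\lambda_1A_0(y_1/\lambda_1,y_2/\lambda_2),\qquad a(y')=a_0(y_1/\lambda_1,y_2/\lambda_2).
\end{equation}
The displacement is then supported in a set of measure $O(\lambda_1\lambda_2)$. For $n=1$ we omit $y_2$ and $\lambda_2$.

\begin{pro}\label{pro:negT}
Assume {\rm(T)} and $|\bar B_3|<M_*$. Then there are $\eta\in\M$ with $\zeta\in C_0^\infty(\Omega)$, $E(\eta)<0$, and $\|\zeta\|+\|D\zeta\|$ arbitrarily small.
\end{pro}

\begin{pf}
Rotate the horizontal axes so that $\bar B_1=0$, and let $\gamma=g[\varrho]/\bar B_3^2>1/\Lambda$. Take $Z$ from Proposition \ref{pro:line}\,(2), and put
\[
f=Z^{-1}-\mathrm{id},\qquad Z^a=(\mathrm{id}+af)^{-1},\qquad j(a)=J_\gamma(Z^a).
\]
Since $Z^1=Z$ and $|Z^a-s|+|(Z^a)'-1|\leq C|a|$, Lemma \ref{lem:prof} applies. Let $\eta=\Psi^{-1}$, that is,
\[
\eta_3=Z^{a(x')}(x_3),\qquad \zeta_1=A(x')f'(\eta_3),\qquad \zeta_2=0 .
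\]
The operator $D$ does not contain $\partial_1$. For $\lambda_1\leq1\leq\lambda_2$ we therefore have
\[
D\zeta_1=O(\lambda_1),\qquad D\zeta_3=\bar B_3\big((Z^a)'-1\big)+O(1/\lambda_2).
\]
Thus
\[
E(\eta)=\lambda_1\lambda_2\Big(\bar B_3^2\int j(a_0)\dd y'+O(1/\lambda_2)+O(\lambda_1^2)\Big).
\]
Fix $\lambda_2$ large, and let $\lambda_1\to0$. Then $E(\eta)<0$, while $\|\zeta\|^2+\|D\zeta\|^2=O(\lambda_1)$. \hfill$\Box$
\end{pf}

\begin{pro}\label{pro:negH}
Assertion {\rm(2)} of Theorem \ref{thm:H} holds.
\end{pro}

\begin{pf}
Choose the axes so that the minimum defining $\sigma$ is attained at $e_1$, and let $\beta_\pm=\bar B_\pm\cdot e_1$. The infimum over $d\in(-m,l)$ of
\[
W(d)=\frac{\beta_+^2}{l-d}+\frac{\beta_-^2}{m+d}
\]
is $\sigma^2/L$. So $W(d)<g[\varrho]$ for some $d\neq0$. Define
\[
j(a)=\frac{a^2}2\Big(\int_{-m}^l\frac{\bar B_1^2\,f'^2}{1+af'}\dd s-g[\varrho]f(0)^2\Big).
\]
For the piecewise linear $f$ with $f(-m)=f(l)=0$ and $f(0)=d$, we have $f'>-1$ and $2j(1)=d^2(W(d)-g[\varrho])<0$. Both inequalities persist for a suitable approximation $f\in C_0^\infty(-m,l)$, and Lemma \ref{lem:prof} applies.

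Let $\eta=\Psi$. The interface is the graph $y_3=a(y')f(0)$, so
\[
E_g=-\frac12g[\varrho]f(0)^2\int a^2\dd y'.
\]
Take $\lambda_2=\lambda_1^2$ large in (\ref{scale}). Differentiating (\ref{gen}) gives
\[
\partial_1\zeta_1=-\frac{af'}{1+af'},\qquad |\partial_1\zeta_3|+|\partial_2\zeta|=O(1/\lambda_1),\qquad\zeta_2=0 .
\]
Since $\mathrm dx=(1+af')\dd y'\dd x_3$, we obtain
\[
E(\eta)=\lambda_1\lambda_2\Big(\int j(a_0)\dd y'+O(1/\lambda_1)\Big)<0 .
\]

If $\sigma=0$, then $\bar B_1=0$, and we take instead $A=\varepsilon A_0(y_1,y_2/\lambda_2)$. Now $D\zeta=O(\varepsilon/\lambda_2)$, so $E\leq\varepsilon^2(C/\lambda_2-c\lambda_2)$ with $c>0$. For a fixed large $\lambda_2$, this is negative for every $\varepsilon\in(0,1)$. Moreover, $\zeta\to0$ in every $H^k$ as $\varepsilon\to0$. \hfill$\Box$
\end{pf}

\begin{rem}
With $u(0)=0$, these states are smooth initial data of negative energy. Superposing translates with disjoint supports shows that $\inf_\M E=-\infty$ in both propositions.
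\end{rem}

\section{Equilibria and bounded global solutions}\label{sec:dyn}

Let $\M_R=\{\eta\in\M\,|\,\|\zeta\|_*\leq R\}$. In this section constants may depend on $R$. For $\eta\in\M_R$, the Lipschitz constants of $\eta$ and $X$ are bounded by $C$, and so is $\sup|\zeta|$.

In Eulerian coordinates, (\ref{force}) reads
\begin{equation}\label{forceE}
\F(\eta)[w]=\int_\Omega\big((\T\circ X):\nabla w+g(\varrho-\bar\varrho)w_3\big)\dd y,\qquad\T=D\zeta\otimes D\eta,
\end{equation}
and $\T$ is bounded in $L^\infty\cap\bar{\mathrm H}^1$. The gravity term in (\ref{force}) is at most $C\int\sup_{x_3}|\zeta_3|\,\sup_{x_3}|w\circ\eta|\dd x'$. Hence
\begin{equation}\label{Fbound}
|\F(\eta)[w]|\leq C\|\zeta\|_{H^1(U)}\|w\|_{H^1}
\end{equation}
for every vertical cylinder $U\subset\Omega$ of full height that contains $X(\{w\neq0\})$.

We shall use Bogovski\u{\i}'s operator \cite[Section III.3]{Ga}. On a bounded Lipschitz domain $U$, this is a bounded linear map $\mathcal B$ from the mean-zero functions in $L^2(U)$ to $H_0^1(U)$, with $\Div\mathcal Bf=f$. On $\{|y'|<r\}\times(-m,l)$ with $r\geq1$, there is such a map of norm at most $Cr$. To see this, solve $\Div\tilde z=f(ry',y_3)$ on the unit cylinder, and take $z(y)=(r\tilde z',\tilde z_3)(y'/r,y_3)$.

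\subsection{The energy of an equilibrium}

\begin{pro}\label{pro:poh}
Every equilibrium satisfies, for each horizontal index $j$,
\begin{equation}\label{poh}
E(\eta)+\|D\zeta_j\|^2-\int_\Omega\bar B_j\,D\zeta\cdot\partial_j\zeta\dd x=0 .
\end{equation}
\end{pro}

\begin{pf}
Let $\theta\in C_0^\infty(\{|x'|<2\})$ equal $1$ for $|x'|\leq1$. For large $r$ put
\[
V=\theta(x'/r)\,x_je_j,\qquad \phi=\Div V .
\]
Then $|\nabla V|\leq C$ and $|\nabla^2V|\leq C/r$. Define
\[
W=V\circ\eta-V\cdot\nabla\eta=V\circ\eta-V-V\cdot\nabla\zeta,\qquad w=W\circ X .
\]
Since $V$ is horizontal and $\nabla'\zeta\in H_0^1$, both $W$ and $w$ belong to $H_0^1(\Omega)$.

The field $w$ is $V$ minus the push-forward of $V$ by $\eta$. As $\eta$ preserves volume, $\Div w=\phi-\phi\circ X$. This function has mean zero and is supported in $\{r/2<|y'|<3r\}$, where it is bounded by $C|\xi|/r$. So there is $z\in H_0^1(\Omega)$ with $\Div z=\Div w$ and
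\[
\|z\|_{H^1}\leq C\|\xi\|_{L^2(|y'|>r/2)}.
\]
Since $w-z\in\V$, we get $\F(\eta)[w]=\F(\eta)[z]\to0$ as $r\to\infty$.

On the other hand, in each of $\Omega_\pm$,
\[
DW=\nabla V(\eta)D\zeta+\big(\nabla V(\eta)-\nabla V\big)\bar B-(DV\cdot\nabla)\zeta-V\cdot\nabla D\zeta,
\]
and $\partial_zG(x_3,\eta_3)W_3=-V\cdot\nabla[G(x_3,\eta_3)]$. A horizontal integration by parts gives
\[
\begin{aligned}
\F(\eta)[w]={}&\int_\Omega\phi\Big(\frac12|D\zeta|^2+G(x_3,\eta_3)\Big)\dd x\\
&+\int_\Omega D\zeta\cdot\big(\nabla V(\eta)D\zeta-(DV\cdot\nabla)\zeta\big)\dd x+O\big(r^{-1}\|D\zeta\|\,\|\zeta\|\big).
\end{aligned}
\]
As $r\to\infty$, we have $\phi\to1$ and $\nabla V\to e_j\otimes e_j$ pointwise and boundedly. Dominated convergence yields (\ref{poh}). \hfill$\Box$
\end{pf}

\subsection{Localization of the energy}

We say that $\eta_i\to\eta$ \emph{locally} if $\eta_i\in\M_R$ and the convergence is locally uniform. By the Arzel\`a--Ascoli theorem, every sequence in $\M_R$ has a locally convergent subsequence, and its limit lies in $\M_R$.

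Suppose that $\eta_i\to\eta$ locally. Then $X_i\to X$ locally uniformly, and $\nabla\xi_i\rightharpoonup\nabla\xi$ in $L^2_{\rm loc}$. By Rellich's theorem, $\T_i\to\T$ in $L^2_{\rm loc}$. Since all the maps preserve volume, $F\circ X_i\to F\circ X$ and $F\circ\eta_i\to F\circ\eta$ in $L^2_{\rm loc}$ for every $F\in L^2_{\rm loc}$. So (\ref{forceE}) gives
\begin{equation}\label{Fcont}
\F(\eta_i)[w_i]\to\F(\eta)[w]
\end{equation}
whenever $w_i\rightharpoonup w$ in $H_0^1$ with supports in a fixed bounded set. By (\ref{Fbound}) and density, (\ref{Fcont}) also holds when $w_i=w$ is any fixed element of $H_0^1$.

For $k\in\mathbb Z^n$, let $\eta^{(k)}(x)=\eta(x+k)-k$ be the horizontal translate of $\eta$. The next lemma says that, modulo the force, the energy is a sum of local terms of order higher than two.

\begin{lem}\label{lem:loc}
There are a bounded cylinder $U^*$ and a functional $c$ on $\M_R$, continuous under local convergence, with the following properties. First,
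\begin{equation}\label{super}
|c(\eta)|\leq C\,a(\eta)^{5/2},\qquad a(\eta):=\|\zeta\|_{H^1(U^*)}+\|\nabla'\zeta\|_{H^1(U^*)} .
\end{equation}
Second, for each $\eta\in\M_R$ there is $w_\eta\in\V$ with $\|w_\eta\|_{H^1}\leq C$ and
\begin{equation}\label{cells}
2E(\eta)-\F(\eta)[w_\eta]=\sum_{k\in\mathbb Z^n}c(\eta^{(k)}).
\end{equation}
\end{lem}

\begin{pf}
Note that $\sum_ka(\eta^{(k)})^2\leq C$ for any bounded $U^*$. We write $a=a(\eta)$.

(i) We first correct the divergence of $\xi$. Take $\theta\in C_0^\infty(\R^n)$ with $\sum_k\theta(\cdot-k)=1$, and put
\[
f=\theta\,\Div\xi-\big(\theta(y')-\theta(X')-\nabla\theta\cdot\xi'\big).
\]
Since $X$ preserves volume and $\xi$ vanishes on the walls, $\int f\dd y=0$. The support of $f$ lies in a fixed bounded cylinder $U$. We choose $U^*\supset U$ so that it contains $X(U)$ for all $\eta\in\M_R$.

Let $s_i$ be the sum of the principal $i\times i$ minors of $\nabla\zeta$, with $s_3=0$ if $n=1$. The condition $\det\nabla\eta=1$ says that $s_1+s_2+s_3=0$. Hence
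\[
(\Div\xi)\circ\eta=\frac{\mathrm d}{\mathrm dt}\det(I+t\nabla\zeta)\Big|_{t=1}=s_2+2s_3 .
\]
Every minor of order at least two contains a horizontal derivative. Therefore $|f|\circ\eta\leq C(|\nabla'\zeta||\nabla\zeta|+|\zeta|^2)$. We use $H^1\subset L^4$ and $\|\nabla\zeta\|_{L^4}^2\leq R\|\nabla\zeta\|_{L^2}$ on $U^*$ to get
\[
\|f\|\leq Ca^{3/2}.
\]

Let $z_\eta=\mathcal Bf\in H_0^1(U)$, and define
\[
w_\eta=\xi-\sum_kz_{\eta^{(k)}}(\cdot-k).
\]
The supports of the summands have bounded overlap, so $\|w_\eta\|_{H^1}\leq C$. Their divergences add up to $\Div\xi$, so $w_\eta\in\V$. By (\ref{Fbound}),
\begin{equation}\label{zb}
|\F(\eta)[z_\eta]|\leq Ca^{5/2}.
\end{equation}

(ii) Since $\xi\circ\eta=\zeta$, the magnetic terms in $2E(\eta)-\F(\eta)[\xi]$ cancel. What remains is $\int\mathcal G\dd x'$, where
\[
\mathcal G(x')=g[\varrho]\int_{\{s(s+\zeta_3)<0\}}\mathrm{sgn}(s)\,\big(2s+\zeta_3(x',s)\big)\dd s .
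\]
Let $\nu(x')=\|\partial_3\zeta_3(x',\cdot)\|_{L^2(-m,l)}$. We claim that $|\mathcal G|\leq C\nu^{5/2}$. As $\mathcal G$ is bounded, we may assume that $\nu$ is small.

We have $|\zeta_3|\leq C\nu$, so the set of integration lies in $\{|s|\leq C\nu\}$. On that interval $\zeta_3=\alpha+O(\nu^{3/2})$, where $\alpha=\zeta_3(x',0)$. Replace $\zeta_3$ by $\alpha$. This changes the integrand, which is $O(\nu)$, by $O(\nu^{3/2})$. It changes the set of integration by a set of measure $O(\nu^{3/2})$. The new integral is zero, because $2s+\alpha$ has mean zero between $0$ and $-\alpha$. This proves the claim.

Since $|\nabla'\nu|\leq\|\nabla'\partial_3\zeta_3\|_{L^2(-m,l)}$, Sobolev's inequality in $x'$ now gives
\begin{equation}\label{Gb}
\Big|\int\theta\,\mathcal G\dd x'\Big|\leq Ca^{5/2}.
\end{equation}

(iii) Put $c(\eta)=\int\theta\,\mathcal G\dd x'+\F(\eta)[z_\eta]$. Then (\ref{cells}) holds by construction, and (\ref{super}) follows from (\ref{zb}) and (\ref{Gb}).

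Under local convergence the first term of $c$ converges by dominated convergence, as $\{\eta_3=0\}$ is a null set. The functions $f$ converge weakly in $L^2$, so the fields $z_\eta$ converge weakly in $H_0^1(U)$. By (\ref{Fcont}), the second term converges as well. \hfill$\Box$
\end{pf}

\subsection{The limiting energy}

\begin{pro}\label{pro:limit}
Let $\mu_\pm>0$, and let $(\eta,u)$ be a bounded global solution. Then $\E_\infty=\lim_{t\to\infty}\E(t)$ is finite. For every $\varepsilon>0$ there are finitely many equilibria $\eta^1,\dots,\eta^N$, with $N\geq0$, such that
\[
\Big|\E_\infty-\sum_{\alpha=1}^NE(\eta^\alpha)\Big|\leq\varepsilon .
\]
\end{pro}

\begin{pf}
Let $\eta(t)\in\M_R$ for all $t$. Then $E$ is bounded, so the nonincreasing function $\E$ has a finite limit. By (\ref{ineq}) and the inequalities of Korn and Poincar\'e,
\[
\int_0^\infty\|u\|_{H^1}^2\dd t<\infty .
\]
Choose $t_i\to\infty$ with $\|u(t_i)\|\to0$, and put $\eta_i=\eta(t_i)$. Then $E(\eta_i)\to\E_\infty$, and
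\[
\varepsilon_i^2:=\int_{t_i}^{t_i+1}\|u\|_{H^1}^2\dd t\to0 .
\]

(i) We first show that
\begin{equation}\label{PS}
\sup\big\{|\F(\eta_i)[w]|\ \big|\ w\in\V,\ \|w\|_{H^1}\leq1\big\}\to0 .
\end{equation}
Let $t\in[t_i,t_i+1]$. From $\partial_t\eta=u\circ\eta$ and the Lipschitz bounds,
\[
\|\zeta(t)-\zeta_i\|_{H^1}+\|X(t)-X_i\|+\|\T(t)-\T_i\|\leq C\varepsilon_i ,
\]
where the subscript $i$ denotes the value at $t_i$.

Extend $\T_i$ by zero and mollify it at a scale $\lambda\leq1$. Since $\T_i$ is bounded in $L^\infty\cap\bar{\mathrm H}^1$, the result has Lipschitz constant at most $C/\lambda$, and lies within $C\lambda^{1/2}$ of $\T_i$ in $L^2$. Hence
\[
\|\T(t)\circ X(t)-\T_i\circ X_i\|\leq C(\varepsilon_i+\lambda^{1/2}+\varepsilon_i/\lambda),
\]
and we take $\lambda=\varepsilon_i^{2/3}$. The continuity equation gives $\|\varrho(t)-\varrho(t_i)\|_{H^{-1}}\leq C\varepsilon_i$. So, by (\ref{forceE}),
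\[
\|\F(\eta(t))-\F(\eta_i)\|_{H^{-1}}\leq C\varepsilon_i^{1/3}.
\]

Now multiply (\ref{weak}) by $\vartheta(t-t_i)$, where $\vartheta\in C_0^\infty(0,1)$ has integral $1$, and integrate in time. The terms containing $u$ are at most $C(\varepsilon_i+\varepsilon_i^2)\|w\|_{H^1}$. This proves (\ref{PS}).

(ii) By (\ref{PS}) and (\ref{Fcont}), every local limit of translates of the $\eta_i$ is an equilibrium. By (\ref{PS}) and (\ref{cells}),
\begin{equation}\label{sumlim}
\sum_kc(\eta_i^{(k)})\to2\E_\infty .
\end{equation}
Fix $\delta>0$, and let $K_i=\{k\,|\,a(\eta_i^{(k)})>\delta\}$. This set has at most $C/\delta^2$ elements. By (\ref{super}),
\begin{equation}\label{tail}
\sum_{k\notin K_i}|c(\eta_i^{(k)})|\leq C\delta^{1/2}.
\end{equation}

Pass to a subsequence along which the $K_i$ have the same number of elements, and enumerate these. Along a further subsequence, the difference of any two of them is either constant or tends to infinity. They then fall into $N$ clusters, with representatives $k_i^1,\dots,k_i^N$. We may assume that the translates of $\eta_i$ by $k_i^\alpha$ converge locally to an equilibrium $\eta^\alpha$.

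Fix a large $r$. For large $i$, the sets $\{k\,|\,|k-k_i^\alpha|\leq r\}$ are disjoint and cover $K_i$. From (\ref{sumlim}), (\ref{tail}) and the continuity of $c$ we get
\[
\Big|2\E_\infty-\sum_{\alpha=1}^N\sum_{|k|\leq r}c\big((\eta^\alpha)^{(k)}\big)\Big|\leq C\delta^{1/2}.
\]
Let $r\to\infty$. Since $\eta^\alpha$ is an equilibrium, (\ref{cells}) shows that the inner sum tends to $2E(\eta^\alpha)$. It remains to choose $\delta$ small. \hfill$\Box$
\end{pf}

\section{Proof of Theorems \ref{thm:T}--\ref{thm:G}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:T}}

(1) For $x'\in\R^2$, let $Z_{x'}(s)=\eta_3(x'+s\bar B'/\bar B_3,\,s)$ be the height of the corresponding field line. Then $Z_{x'}\in\mathcal Z$, and $D\zeta_3=\bar B_3(Z_{x'}'-1)$ along the line. By Fubini's theorem,
\begin{equation}\label{lines}
E(\eta)=\frac12\|D\zeta'\|^2+\bar B_3^2\int_{\R^2}J_\gamma(Z_{x'})\dd x',\qquad\gamma=\frac{g[\varrho]}{\bar B_3^2}.
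\end{equation}
The inequality $J_{1/\Lambda}\geq0$ of Proposition \ref{pro:line} gives
\begin{equation}\label{Eg}
-E_g(\eta)\leq\frac{M_*^2}{2\bar B_3^2}\|D\zeta_3\|^2 ,
\end{equation}
which is (\ref{coerT}). The estimate (\ref{stab}) follows from (\ref{coerT}), (\ref{ineq}) and $E_g\leq0$.

(2) Rotate the axes so that $\bar B_1=0$. By (\ref{poh}), an equilibrium has $E=-\|D\zeta_1\|^2\leq0$. If $|\bar B_3|\geq M_*$, then (\ref{coerT}) forces $D\zeta'=0$, and so $\zeta'=0$. Then $\det\nabla\eta=1$ gives $\partial_3\zeta_3=0$, and hence $\zeta=0$.

For a bounded global solution, Proposition \ref{pro:limit} now gives $\E_\infty=0$. By (\ref{coerT}), $\|u(t)\|+\|D\zeta'(t)\|\to0$. Poincar\'e's inequality along the lines gives $\|\zeta'\|\to0$. Interpolating with the bound on $\nabla'\nabla'\zeta$, we get $\|\nabla'\zeta'\|\to0$. Since $\bar B_3\neq0$, it follows that $\zeta'\to0$ in $H^1$.

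Finally, $\det\nabla\eta=1$ implies $|\partial_3\zeta_3|\leq C|\nabla\zeta'|$. So $\|\partial_3\zeta_3\|\to0$, and the same two steps give $\zeta_3\to0$ in $H^1$.

(3) The states are those of Proposition \ref{pro:negT}. If $\E(0)<0$, then for all $t$
\[
|\E(0)|\leq-E(\eta(t))\leq-E_g(\eta(t)).
\]
The first lower bound follows from (\ref{Eg}) and $\|D\zeta\|=\|h-\bar B\|$. If $|\bar B_3|>M_c$, then $\gamma<1/m+1/l$. By (\ref{lines}) and Proposition \ref{pro:line}\,(3), the bound $\|\zeta_3(t)\|_{L^\infty}\leq c_0$ would give $E(\eta(t))\geq0$, which is impossible. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:H}}

The inequality (\ref{coerH}) is Proposition \ref{pro:shear} when $n=2$. It is Proposition \ref{pro:plane} when $n=1$, because then $\sigma^2=4B^2$. The estimate (\ref{stab}) follows as before. Assertion (2) is Proposition \ref{pro:negH}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:G}}

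In case (H) we have $\sum_j\bar B_j\partial_j=D$, where $j$ runs over the horizontal indices. Summing (\ref{poh}) over $j$ shows that every equilibrium satisfies
\[
nE(\eta)=\|D\zeta\|^2-\|D\zeta'\|^2=\|D\zeta_3\|^2\geq0 .
\]
By Proposition \ref{pro:limit}, every bounded global solution has $\E_\infty\geq0$. Since $\E$ is nonincreasing, this excludes $\E(0)<0$. \hfill$\Box$

\end{document}
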